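\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rG}{\mathbb{G}}
\newcommand{\rF}{\mathbb{F}}
\newcommand{\prim}{\mathcal{P}}
\newcommand{\comp}{\mathcal{C}}
\newcommand{\op}{o_{\scriptscriptstyle\prob}}
\newcommand{\probc}{\overset{\prob}{\longrightarrow}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Prim's algorithm on arbitrary locally convergent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Run Prim's algorithm for $tn$ steps on a locally convergent graph with $n$ vertices and independent uniform weights. Corsini, G\"undlach and van der Hofstad showed, under three assumptions, that the resulting tree converges to the expanded invasion percolation cluster at level $\theta^{-1}(t)$, where $\theta$ is the percolation function of the limit. We remove two of the assumptions, which settles a conjecture and an open problem of theirs. The third, imposed only on a dense set of levels, turns out to be necessary and sufficient.

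We then remove the third assumption as well. For every locally convergent sequence with an infinite limit, the same result holds along subsequences, with $\theta$ replaced by a random function that carries no information on the weights of the limit. For ergodic limits, this function is $\theta$ times the mass of a tagged block in an exchangeable coalescent, and every such coalescent occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background and novelty}

Prim's algorithm grows the minimum spanning tree (MST) of a weighted graph from a root, always adding the lightest edge that leads to a new vertex. On a large sparse graph, its first steps reproduce invasion percolation on the local limit, while its final output converges to the minimum spanning forest \cite{AS}. Corsini, G\"undlach and van der Hofstad \cite{CGH} described the passage from one to the other. Their Theorem~1.1 has three hypotheses:
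\begin{itemize}
\item[(A1)] the tree of the root in the minimum spanning forest almost surely meets an infinite $p$-cluster if and only if the percolation function satisfies $\theta(p)>0$;
\item[(A2)] $\theta$ is continuous and strictly increasing on $(p_c,1]$;
\item[(A3)] at every level $p$, the percolation giant is almost local (see \eqref{eq:giant} below).
\end{itemize}
They conjecture that (A1) can be omitted and leave the removal of (A2) as an open problem. In \cite[Section~4.2]{CGH} they also suggest that a more general result lies beyond (A3), and note that a single edge between two large graphs can change the limit.

The {\em novelty} of this paper is a limit theorem that needs none of the three hypotheses. We show that the global geometry of the graphs affects the local evolution of Prim's algorithm only through a time change. We determine exactly when this time change is $\theta^{-1}$, and we classify the possible time changes when the limit is ergodic.

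\subsection{Main results}\label{sec:main}

Throughout, $G_n$ is a possibly random graph on $n$ vertices, where $n$ runs through an infinite set of integers. Our only standing assumption is that
\begin{center}
{\em $G_n$ converges locally weakly to an almost surely infinite rooted graph $(G,o)$.}
\end{center}
We give the edges independent uniform weights on $[0,1]$, choose a uniform root $o_n$, and write $\rG_n=(G_n,o_n,w_n)$ and $\rG=(G,o,w)$. Let $\prim_k(\rG_n)$ be the rooted weighted tree on the first $k$ vertices found by Prim's algorithm. The algorithm stops once it has exhausted the component of the root.

Let $\rF$ be the tree of $o$ in the minimum spanning forest of $\rG$, and let $\prim_\infty\subseteq\rF$ be the invasion percolation cluster (see Section~\ref{sec:notation}). For $v\in\rF\setminus\prim_\infty$, let $\ell(v)$ be the largest weight on the path of $\rF$ from $\prim_\infty$ to $v$. The {\em expanded invasion percolation cluster} $\rF_+(p)$ of \cite{CGH} is the subtree of $\rF$ spanned by $\prim_\infty$ and the vertices with $\ell(v)\leq p$.

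A {\em $p$-cluster} is a component of the subgraph formed by the edges of weight at most $p$. We write $\comp_v(p)$ and $\comp^n_v(p)$ for the $p$-cluster of $v$ in $\rG$ and in $\rG_n$, and $\comp^n_{(1)}(p)$ for the largest $p$-cluster of $\rG_n$. Set
\[
\theta(p)=\prob\big(|\comp_o(p)|=\infty\big),\qquad p_c=\inf\{p:\theta(p)>0\},
\]
and let $p_c(G)$ be the critical probability of the graph $G$, which may be random. When $G_n$ converges locally in probability, (A3) at level $p$ is equivalent, by \cite[Section~2.2]{vdH}, to
\begin{equation}\label{eq:giant}
|\comp^n_{(1)}(p)|/n\probc\theta(p).
\end{equation}

A {\em clock} is the distribution function $\Theta$ of a probability measure on $[0,1]$; for instance, $\theta$ is a clock. We put $\Theta^{-1}(t)=\inf\{p:\Theta(p)>t\}$ for $t<1$, and $\Theta^{-1}(1)=1$.

A {\em linearly growing sequence} consists of non-decreasing right-continuous functions $k_n\colon[0,1]\to\mathbb{N}$ with $k_n(0)\to\infty$ and $k_n(t)/n\to t$ for all $t$. Unlike in \cite{CGH}, $k_n(0)$ need not grow slowly. The sequence is {\em coarse} if $k_n$ takes $o(n)$ distinct values, as happens when the steps are performed in batches of any diverging size. We say that Prim's algorithm {\em follows the clock $\Theta$ on $[a,1]$} if
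\begin{equation}\label{eq:follow}
\Big(\prim_{k_n(t)}(\rG_n)\Big)_{t\in[a,1]}\longrightarrow\Big(\rF_+\big(\Theta^{-1}(t)\big)\Big)_{t\in[a,1]},
\end{equation}
jointly with $\rG_n\to\rG$, in finite-dimensional distributions for every linearly growing sequence, and in distribution for the Skorohod $J_1$ topology for every coarse one. For $a=0$, this contains the local process convergence of \cite{CGH}; see Section~\ref{sec:discussion}.

Our first result is the sharp form of \cite[Theorem~1.1]{CGH}:

\begin{theorem}[Necessary and sufficient condition]\label{thm:sharp}
Suppose that $G_n$ converges locally in probability to $(G,o)$. Then the following are equivalent:
\begin{itemize}
\item[(i)] \eqref{eq:giant} holds for a dense set of $p\in(0,1)$;
\item[(ii)] \eqref{eq:giant} holds at every continuity point $p\in(0,1)$ of $\theta$;
\item[(iii)] Prim's algorithm follows the clock $\theta$ on $[0,1]$;
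\item[(iv)] $\prim_{\lfloor tn\rfloor}(\rG_n)\to\rF_+(\theta^{-1}(t))$ in distribution for a dense set of $t\in(0,1)$.
\end{itemize}
\end{theorem}

In particular, (A1) and (A2) can both be omitted. We next drop \eqref{eq:giant} and the convergence in probability. A random variable $Z$, defined jointly with $\rG$, is called {\em blind to the weights} if, given $(G,o,Z)$, the weights are still independent and uniform.

\begin{theorem}[Local limit of Prim's algorithm in general]\label{thm:general}
Under the standing assumption alone, the following hold.
\begin{itemize}
\item[(a)] Let $k_n\to\infty$ be any sequence of integers. Every subsequence has a further subsequence along which $(\rG_n,\prim_{k_n}(\rG_n))$ converges in distribution to $(\rG,\rF_+(\Lambda))$, for a random level $\Lambda$ that is blind to the weights.
\item[(b)] Every subsequence has a further subsequence along which Prim's algorithm follows a random clock $\Theta$ on $[a,1]$ for all $a\in(0,1)$. This clock is blind to the weights, vanishes below $p_c(G)$, and is strictly increasing where it is positive. If almost surely $\Theta(p)>0$ for all $p>p_c(G)$, then $a=0$ is allowed.
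\end{itemize}
\end{theorem}

It remains to identify the clocks. The limit $(G,o)$ is {\em ergodic} if every event that is invariant under moving the root has probability $0$ or $1$. Transitive graphs are examples. An {\em exchangeable coalescent on $[p_c,1]$} is a random symmetric array $(\rho_{ij})_{i,j\geq1}$ with entries in $[p_c,1]$, whose law is invariant under finite permutations of the indices, and which satisfies $\rho_{ii}=p_c$ and $\rho_{ik}\leq\max\{\rho_{ij},\rho_{jk}\}$. One thinks of $i$ and $j$ as merging at level $\rho_{ij}$; no Markov property is assumed. The {\em tagged mass} of the coalescent is the random clock
\[
M(p)=\lim_{m\to\infty}\frac1m\big|\{j\leq m:\rho_{1j}\leq p\}\big|,
\]
which exists by de Finetti's theorem.

\begin{theorem}[Classification of clocks]\label{thm:ergodic}
Suppose that $(G,o)$ is ergodic.
\begin{itemize}
\item[(a)] In Theorem~\ref{thm:general}(b), $\Theta(p)=M(p)\theta(p)$, where $M$ is independent of $\rG$ and is distributed as the tagged mass of an exchangeable coalescent on $[p_c,1]$.
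\item[(b)] Conversely, suppose that some sequence with limit $(G,o)$ satisfies Theorem~\ref{thm:sharp}(i). Then, for every such $M$, there is a sequence with limit $(G,o)$ on which Prim's algorithm follows the clock $M\theta$ on $[a,1]$ for all $a\in(0,1)$.
\end{itemize}
\end{theorem}

The proofs have three steps. First, the step at which a vertex is added equals the size of a percolation cluster, up to a bounded error. Second, a sprinkling argument shows that nearby large clusters reach any prescribed size at nearly the same level. Third, that level is unchanged when the root is moved, and an averaging argument shows that it is therefore blind to the weights.
\smallskip

\paragraph{\bf Organisation} Section~\ref{sec:background} collects the tools. Section~\ref{sec:convergence} proves Theorems~\ref{thm:general} and~\ref{thm:sharp}, and Section~\ref{sec:ergodic} proves Theorem~\ref{thm:ergodic}. Section~\ref{sec:examples} contains examples, and Appendix~\ref{app:notation} lists the notation.

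\subsection{Related literature}\mbox{}
\smallskip

\paragraph{\bf Local limits of the MST and of Prim's algorithm}
Local convergence goes back to \cite{AS,BS}, and the local limit of the MST is due to Aldous and Steele \cite{AS}. Addario-Berry \cite{AB} analysed the complete graph through Prim's algorithm. The closest work to ours is \cite{CGH}, from which we take the process $\rF_+$ and the idea of reading time from cluster sizes. The fact that percolation clusters are intervals in Prim's order is the basis of the work of Broutin and Marckert \cite{BM}. Kahane and Wang \cite{KW} recently used it to study the linear regime on complete bipartite graphs.
\medskip

\paragraph{\bf Locality of the giant}
Van der Hofstad \cite{vdH} characterised \eqref{eq:giant} by a two-point condition. Alimohammadi, Borgs and Saberi \cite{ABoS} proved it for large-set expanders when $p\neq p_c$, building on \cite{ABeS}. Extending a result of Sarkar \cite{Sar}, they also showed that the limits of such graphs are ergodic. These results concern a single giant. We have to allow several giants, as well as large clusters of sublinear size.
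\medskip

\paragraph{\bf Origin of the tools}
Sprinkling is a classical device \cite{AKS}. Our use of it is a finite counterpart of the argument of H\"aggstr\"om and Peres \cite{HP} for the merging of infinite clusters; see also \cite[Section~6]{AL}. Our averaging lemma is a form of the mean ergodic theorem for random walks on unimodular networks \cite[Section~4]{AL}. For general exchangeable coalescents and their description by ultrametrics, see \cite{FLS}.

\subsection{Discussion of the results}\label{sec:discussion}\mbox{}
\smallskip

\paragraph{\bf Addition times}
The value $\Theta(p)$ is the limiting proportion of vertices in any $p$-cluster that is near the root and infinite in the limit; see \eqref{eq:sizes}. Proposition~\ref{prop:times} shows that $v\in\rF\setminus\prim_\infty$ is added at step $\Theta(\ell(v))n+o(n)$. Taking maxima gives the time needed to complete any ball of the MST.
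\medskip

\paragraph{\bf Mode of convergence}
Local process convergence is defined in \cite[Section~2.6]{CGH} by three conditions. The first is finite-dimensional convergence. The second is continuity of the limit at $t=1$, which holds here by Proposition~\ref{prop:times}. The third excludes two jumps within a window whose width $\delta_n$ may depend on $n$. It holds automatically, since the process can jump only at the finitely many deterministic jump times of $k_n$. Thus Theorem~\ref{thm:sharp}(iii) contains the conclusion of \cite{CGH} as defined there.

Convergence in the $J_1$ topology is stronger, because it requires a window that does not depend on $n$. It can fail when the algorithm is observed at every step, even under (A1)--(A3); see Section~\ref{sec:counter}. This is why we introduced coarse sequences.

\section{Background work and preliminary results}\label{sec:background}

In this section we fix the notation and prove the combinatorial and probabilistic facts on which the later sections rest.

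\subsection{Graph notation and local limits}\label{sec:notation}

Graphs are simple and locally finite, and the limit $G$ is connected. We write $B_r(x)$ and $B_r(A)$ for the ball of radius $r$ around a vertex or a set. Rooted graphs with marks in a compact metric space converge if, for each $r$, their $r$-balls are eventually isomorphic, by isomorphisms under which the marks converge. A {\em local function} is a measurable function of the weighted ball of some fixed radius around the root. For a function $f$ on $V(G_n)$, we write $\langle f\rangle=n^{-1}\sum_xf(x)$. A local function is viewed as a function on $V(G_n)$ by varying the root.

Local weak convergence means that $(G_n,o_n)\to(G,o)$ in distribution. Local convergence in probability means that $\langle h\rangle\to\expec h(G,o)$ in probability for all bounded local functions $h$ that ignore the weights. Unweighted balls take countably many values, so under the standing assumption the weighted balls converge in total variation. The limit satisfies the {\em mass-transport principle} \cite{AL,BS}: for non-negative measurable isomorphism-invariant $\varphi$,
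\[
\expec\sum_x\varphi(G,o,x)=\expec\sum_x\varphi(G,x,o).
\]

An edge $e$ belongs to the {\em minimum spanning forest} if, in the graph of edges strictly lighter than $e$, the components of its endpoints are distinct and not both infinite. We use the theorem of Aldous and Steele \cite[Theorem~5.4]{AS}: if uniformly rooted finite connected weighted graphs converge in distribution to an infinite graph with distinct weights, then they do so jointly with their MSTs, which converge to the minimum spanning forest. We apply it to the component of $o_n$.

On $\rG$, Prim's algorithm finds vertices $x_1=o,x_2,\ldots$, where $x_k$ is reached by the lightest edge $e_k$ leaving $\{x_1,\ldots,x_{k-1}\}$. These vertices and edges form $\prim_\infty$, and we set $p_*=\limsup_kw(e_k)$. On $\rG_n$, we let $\tau_n(v)$ be the step at which $v$ is found. Thus $\prim_k(\rG_n)$ is the subtree of the MST spanned by $\{v:\tau_n(v)\leq k\}$.

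Finally, with $\min\varnothing=1$, we define the levels
\[
\lambda_n(v,m)=\min\{p:|\comp^n_v(p)|\geq m\},\qquad\lambda(v,m)=\min\{p:|\comp_v(p)|\geq m\},
\]
and $\lambda(v)=\sup_m\lambda(v,m)$. Then $\comp_v(p)$ is infinite if and only if $\lambda(v)\leq p$. By Kolmogorov's zero--one law, $\inf_v\lambda(v)=p_c(G)$ almost surely.

\subsection{Prim's algorithm and percolation clusters}

The first lemma is well known (see \cite[Section~4]{BM}) and holds on finite and infinite graphs alike.

\begin{lemma}[Clusters are intervals]\label{lem:interval}
Once Prim's algorithm enters a $p$-cluster, it adds only vertices of that cluster until the cluster is exhausted. In particular, if $w(e_k)\leq p$, then $x_{k-1}$ and $x_k$ lie in the same $p$-cluster.
\end{lemma}

\begin{proof}
Let $x_i$ be the first vertex found in the cluster $C$. If $i>1$, then $w(e_i)>p$, so all edges leaving $\{x_1,\ldots,x_{i-1}\}$ are heavier than $p$. Until $C$ is exhausted, some available edge has weight at most $p$, and every such edge lies in $C$. For the second claim, $x_k$ is not the first vertex of its cluster, so its predecessor lies in the same cluster.
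\end{proof}

\begin{lemma}[Late vertices are supercritical]\label{lem:late}
Almost surely, $\limsup_i\lambda(x_i)\leq p_*$, and $\ell(v)>p_*\geq p_c(G)$ for all $v\in\rF\setminus\prim_\infty$.
\end{lemma}

\begin{proof}
If $p>p_*$, then by Lemma~\ref{lem:interval} all but finitely many $x_i$ lie in one $p$-cluster, which is thus infinite. This proves the first claim and $p_*\geq p_c(G)$.

An edge $e$ with exactly one endpoint in $\prim_\infty$ is available at all late steps and is never chosen, so $w(e)\geq p_*$. Given $(G,o)$, on the event that a fixed edge $e$ is never chosen, the algorithm runs exactly as on $G\setminus\{e\}$. On this event $p_*$ coincides with a variable independent of $w(e)$, so $w(e)\neq p_*$ almost surely. The path defining $\ell(v)$ starts with such an edge.
\end{proof}

\begin{lemma}[Events of positive probability]\label{lem:positive}
Fix an infinite connected rooted graph $(G,o)$ and levels $p_c(G)<p<q<1$. Each of the following has positive probability.
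\begin{itemize}
\item[(a)] For a given $R\geq0$: all edges that meet $B_R(o)$ have weights in $(p,q)$, and $\lambda(u)<p$ for some $u$ at distance $R+1$ from $o$.
\item[(b)] $\rF_+(p)\neq\rF_+(q)$.
\end{itemize}
\end{lemma}

\begin{proof}
With positive probability there is an infinite self-avoiding path from $o$ with weights at most some $p'<p$. Its part after the last visit to $B_R(o)$ uses no edge that meets $B_R(o)$. Part (a) follows by independence.

For (b), walk from $o$ for as long as the current vertex has exactly one unvisited neighbour. Since $p_c(G)<1$, the graph is not a half-line. The walk therefore stops, after tracing a path $U$, at a vertex $u$ whose set $N$ of unvisited neighbours has at least two elements. Every infinite self-avoiding path from $o$ runs through $U$ and then enters $N$. By considering its last visit to $N$, we find $y\in N$ such that, with positive probability, an infinite path with weights at most $p$ starts at $y$ and avoids $U\cup(N\setminus\{y\})$.

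Fix $z\in N\setminus\{y\}$. Independently, with positive probability, the edges of $U$ and $\{u,y\}$ are lighter than $p$, the edge $\{u,z\}$ has weight in $(p,q)$, and all other edges at $z$ are heavier than $q$. Then $\prim_\infty\subseteq\comp_o(p)$ does not contain $z$, but it contains $u$. The edge $\{u,z\}$ is the lightest at $z$, so it belongs to $\rF$. Hence $\ell(z)\in(p,q)$.
\end{proof}

\subsection{Sprinkling}

Let $W$ be a random subset of $V(G_n)$ that does not depend on the root. As in the proof of \cite[Proposition~2.7]{CGH}, for all $r$ and $D$,
\begin{equation}\label{eq:ball}
\prob\big(B_r(o_n)\cap W\neq\varnothing\big)\leq\prob\big(|B_{2r}(o_n)|>D\big)+D\,\prob(o_n\in W).
\end{equation}
Indeed, each $v\in W$ is within distance $r$ of at most $D$ vertices $x$ with $|B_{2r}(x)|\leq D$. Since ball sizes are tight, a set of small density is unlikely to come near the root.

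\begin{lemma}[Large clusters attach to nearby sets]\label{lem:sprinkle}
Let $0\leq p<q<1$, and let $A\subseteq V(G_n)$ be determined by $G_n$ and its set of edges of weight at most $p$. For all $r,K,D\geq1$,
\begin{multline*}
\prob\big(o_n\in B_r(A),\ |\comp^n_{o_n}(p)|\geq K,\ \comp^n_{o_n}(q)\cap A=\varnothing\big)\\
\leq\prob\big(|B_{2r}(o_n)|>D\big)+K^{-1/2}+\exp\big(-(q-p)^r\sqrt K/D\big).
\end{multline*}
\end{lemma}

\begin{proof}
Condition on $G_n$ and on the set of edges of weight at most $p$. Call $x$ {\em good} if $x\in B_r(A)$ and $|B_{2r}(x)|\leq D$. The first term accounts for roots that are not good. There are at most $n/K$ clusters of size at least $K$. Those among them with at most $\sqrt K$ good vertices contain at most $n/\sqrt K$ good vertices in total, which gives the second term.

In any other cluster of size at least $K$, we can greedily select at least $\sqrt K/D$ good vertices at mutual distances larger than $2r$. Shortest paths from them to $A$ are disjoint and have at most $r$ edges. Independently, each of these paths has all its weights at most $q$ with conditional probability at least $(q-p)^r$. This gives the third term.
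\end{proof}

\begin{corollary}[Nearby large clusters]\label{cor:nearby}
Fix $0\leq p<q<1$, $r\geq1$, $\delta>0$ and a sequence $(m_n)$. For each of the following events, the limit superior in $n$ of its probability tends to $0$ as $K\to\infty$:
\begin{itemize}
\item[(a)] there are $u,v\in B_r(o_n)$ with $|\comp^n_u(p)|\geq m_n$, $|\comp^n_v(p)|\geq K$ and $|\comp^n_v(q)|<m_n$;
\item[(b)] there are $u,v\in B_r(o_n)$ with $|\comp^n_u(p)|\geq\delta n$, $|\comp^n_v(p)|\geq K$ and $u\notin\comp^n_v(q)$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:sprinkle} with radius $2r$, and then \eqref{eq:ball}. For (a), let $A$ be the union of the $p$-clusters of size at least $m_n$. For (b), let $A$ be the $i$th largest $p$-cluster, and sum over $i\leq1/\delta$.
\end{proof}

\subsection{Averaging}

For $f\colon V(G_n)\to[0,1]$, put $\osc_rf(x)=\max_{y\in B_r(x)}|f(y)-f(x)|$. The next lemma says that a slowly varying function is uncorrelated with the local weights, even when it is chosen with full knowledge of them.

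\begin{lemma}[Slowly varying functions]\label{lem:average}
Let $h$ be a bounded local function, let $\bar h$ be its average over the weights, and let $g=h-\bar h$. For every $\varepsilon>0$ there is $r$ such that, for arbitrary random functions $f_n\colon V(G_n)\to[0,1]$,
\[
\limsup_{n\to\infty}\expec\big|\langle f_ng\rangle\big|\leq\varepsilon+\|g\|_\infty\limsup_{n\to\infty}\expec\langle\osc_rf_n\rangle.
\]
If $(G,o)$ is ergodic, then the same holds for $g=h-\expec h(\rG)$.
\end{lemma}

\begin{proof}
On any graph, define a Markov kernel by $Q(x,y)=1/(2\max\{\deg x,\deg y\})$ for adjacent $x,y$, with the remaining mass on $Q(x,x)\geq1/2$. As $Q$ is symmetric,
\[
|\langle f_ng\rangle|=\big|\langle f_n\,Q^rg\rangle+\langle(f_n-Q^rf_n)g\rangle\big|\leq\langle|Q^rg|\rangle+\|g\|_\infty\langle\osc_rf_n\rangle.
\]
The function $Q^rg$ is bounded and local, so $\expec\langle|Q^rg|\rangle\to\expec|Q^rg(\rG)|$. It suffices to show that this limit vanishes as $r\to\infty$.

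On $\ell^2(V(G))$, the operator $Q$ is a positive self-adjoint contraction. Its fixed vectors are constant, and hence zero because $G$ is infinite. By the spectral theorem, $\eta_r=\max_yQ^r(o,y)\to0$. Let $h$ depend on the ball of radius $s$. Given $G$, the values of $g=h-\bar h$ at vertices more than $2s$ apart are independent and centred. Expanding the square gives, for any $D$,
\[
\expec\big[(Q^rg(\rG))^2\big]\leq\|g\|_\infty^2\Big(D\,\expec\eta_r+\expec\sum_xQ^r(o,x)\ind_{\{|B_{2s}(x)|>D\}}\Big).
\]
By mass transport, the last expectation equals $\prob(|B_{2s}(o)|>D)$. Letting $r\to\infty$ and then $D\to\infty$ proves the first claim.

For the second claim, it remains to treat $\bar h-\expec h(\rG)$. By mass transport, $Q$ is also a positive self-adjoint contraction on the $L^2$ space of the law of $(G,o)$. So $Q^r\bar h$ converges in $L^2$ to a fixed vector $\varphi$, which satisfies $\expec\sum_yQ(o,y)(\varphi(G,o)-\varphi(G,y))^2=0$. By mass transport again, $\varphi(G,\cdot)$ almost surely agrees at the two ends of every edge. Ergodicity makes $\varphi$ constant, and its value is $\expec h(\rG)$.
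\end{proof}

\section{Convergence of Prim's algorithm}\label{sec:convergence}

In this section we construct the limiting levels, translate them into addition times, and deduce Theorems~\ref{thm:general} and~\ref{thm:sharp}.

\subsection{A coupling for the levels}

When $\rG_n\to\rG$ almost surely, we identify each fixed ball of $G$ with the corresponding ball of $G_n$ for large $n$. These identifications are eventually consistent, because the weights of $\rG$ are distinct.

\begin{proposition}[One level for each scale]\label{prop:coupling}
Let $J$ be countable, and let $m_n^j\to\infty$ for each $j\in J$. Every subsequence has a further subsequence, and a coupling along it, such that almost surely $\rG_n\to\rG$, the MST converges to the minimum spanning forest, and
\begin{equation}\label{eq:levels}
\lambda_n(v,m_n^j)\longrightarrow\max\{\lambda(v),\Lambda^j\}\qquad\text{for all $v\in V(G)$ and $j\in J$.}
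\end{equation}
Here $\Lambda^j\in[p_c(G),1]$, and the family $(\Lambda^j)_{j\in J}$ is blind to the weights. If $(G,o)$ is ergodic, then the family is independent of $\rG$.
\end{proposition}

\begin{proof}
Mark each edge by its weight and by whether it lies in the MST, and mark each vertex $v$ by $(\lambda_n(v,m_n^j))_{j\in J}$. The mark spaces are compact, so the marked rooted graphs are tight. Pass to a convergent subsequence and apply Skorohod's representation theorem. By enlarging the probability space, we may assume that it also carries the other components of $G_n$. The Aldous--Steele theorem identifies the limiting edge marks. Denote the limiting vertex marks by $L^j(v)$, and put $\Lambda^j=\inf_uL^j(u)$.

For fixed $K$ and large $n$, we have $\lambda_n(v,m_n^j)\geq\lambda_n(v,K)$, and the latter converges to $\lambda(v,K)$. Hence $L^j(v)\geq\max\{\lambda(v),\Lambda^j\}$ and $\Lambda^j\geq p_c(G)$. Suppose that the first inequality is strict for some $v$ with positive probability. Then there are $r$ and rationals $p<q<1$ such that, with positive probability, some $u,v\in B_r(o)$ satisfy
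\[
L^j(u)<p,\qquad\lambda(v)<p,\qquad L^j(v)>q.
\]
In that case, for every $K$, the event of Corollary~\ref{cor:nearby}(a) occurs for all large $n$. By Fatou's lemma, this contradicts the corollary. So \eqref{eq:levels} holds.

Now let $\psi\colon[0,1]^J\to[0,1]$ be continuous, let $h$ be a bounded continuous local function, and let $g=h-\bar h$. Put $\Lambda_R(x)=(\min_{u\in B_R(x)}L^j(u))_{j\in J}$. We apply Lemma~\ref{lem:average} to
\[
f_n(x)=\psi\Big(\big(\min_{u\in B_R(x)}\lambda_n(u,m_n^j)\big)_{j\in J}\Big)
\]
and obtain
\[
\big|\expec[\psi(\Lambda_R(o))g(\rG)]\big|\leq\varepsilon+\|g\|_\infty\,\expec\max_{y\in B_r(o)}\big|\psi(\Lambda_R(y))-\psi(\Lambda_R(o))\big|,
\]
where $r$ does not depend on $R$. As $R\to\infty$, $\Lambda_R(y)\to(\Lambda^j)_j$ for every $y$, so the last term vanishes. Therefore $\expec[\psi((\Lambda^j)_j)h(\rG)]=\expec[\psi((\Lambda^j)_j)\bar h(G,o)]$. Such products determine the joint law, so the family is blind to the weights. In the ergodic case, the choice $g=h-\expec h(\rG)$ gives independence.
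\end{proof}

\subsection{Prim's algorithm with an arbitrary number of steps}

We work in a coupling given by Proposition~\ref{prop:coupling}. The {\em bottleneck} of $v\in\rF\setminus\prim_\infty$ is the edge $e=\{y,z\}$ of weight $\ell(v)$, where $y$ is the endpoint closer to $\prim_\infty$ in $\rF$. Let $Y_n(e)$ be the component of $y$ among the edges of $G_n$ that are strictly lighter than $e$.

\begin{lemma}[Addition steps are cluster sizes]\label{lem:steps}
Almost surely, the following holds for every $v\in\rF\setminus\prim_\infty$ with bottleneck $e$. There is a finite $b(e)$, depending only on $\rG$ and $e$, such that for large $n$,
\begin{equation}\label{eq:burst}
|Y_n(e)|<\tau_n(v)\leq|Y_n(e)|+b(e).
\end{equation}
Moreover, if $p_*<p<\ell(v)<q$, then there is $u$ with $\lambda(u)<p$ such that $\comp^n_u(p)\subseteq Y_n(e)\subseteq\comp^n_u(q)$ for large $n$.
\end{lemma}

\begin{proof}
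Let the path from $\prim_\infty$ to $v$ start at $x_j$. Its first edge remains available after step $j$, so $w(e_i)<w(e)$ for all $i>j$. By Lemma~\ref{lem:interval}, every $x_i$ with $i\geq j$ is joined to $x_j$, and hence to $y$, by edges lighter than $e$. Since $e\in\rF$, the component $Z$ of $z$ among these edges is finite and does not contain $y$. It contains $v$.

For large $n$, the set $Z$ is also the component of $z$ among the edges of $G_n$ lighter than $e$, we have $x_j\in Y_n(e)$, and the first $j$ steps of the algorithm on $\rG_n$ and on $\rG$ agree. In particular, $\tau_n(v)>j$. Both $Y_n(e)$ and $Y_n(e)\cup Z$ are clusters of $\rG_n$, so they are explored during intervals of steps that contain $j$. The first interval ends before $\tau_n(v)$, and the second contains $\tau_n(v)$. This gives \eqref{eq:burst} with $b(e)=j+|Z|$.

By Lemma~\ref{lem:late}, we can choose $u=x_i$ with $i\geq j$ and $\lambda(u)<p$. For large $n$, we have $u\in Y_n(e)$ and $p<w_n(e)<q$, which gives the inclusions.
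\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Apply Proposition~\ref{prop:coupling} with $m_n^j=\max\{k_n-j,1\}$ for $j\geq0$, and put $\Lambda=\Lambda^0$. We first show that $\Lambda^j=\Lambda$ almost surely. Clearly $\Lambda^j\leq\Lambda$. Suppose that $\Lambda^j<p<q<\Lambda$ with positive probability for some rationals $p,q$. On this event $p_c(G)<p$. By blindness, with positive probability the event of Lemma~\ref{lem:positive}(a) with $R=j$ occurs as well. Then $\comp^n_u(q)\setminus\comp^n_u(p)$ eventually contains $B_j(o)$, so \eqref{eq:levels} yields
\[
k_n-j\leq|\comp^n_u(p)|\leq|\comp^n_u(q)|-j<k_n-j
\]
for large $n$, which is absurd.

Every vertex of $\prim_\infty$ eventually lies in $\prim_{k_n}(\rG_n)$. Let $v\in\rF\setminus\prim_\infty$ have bottleneck $e$. By blindness, $\ell(v)\neq\Lambda$ almost surely. If $\ell(v)>\Lambda$, then Lemma~\ref{lem:steps} with $p>\Lambda$ gives $\tau_n(v)>|\comp^n_u(p)|\geq k_n$ for large $n$. If $\ell(v)<\Lambda=\Lambda^{b(e)}$, then the same lemma with $q<\Lambda$ gives $\tau_n(v)\leq|\comp^n_u(q)|+b(e)<k_n$ for large $n$. Hence $\prim_{k_n}(\rG_n)\to\rF_+(\Lambda)$ almost surely.
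\end{proof}

\subsection{The clock and marginal convergence}\label{sec:clock}

From now on we use Proposition~\ref{prop:coupling} with $J=\mathbb{Q}\cap(0,1)$ and $m_n^s=\lceil sn\rceil$. With $\sup\varnothing=0$, define
\[
\Theta(p)=\sup\{s\in J:\Lambda^s\leq p\}.
\]
Since $\Lambda^s$ is non-decreasing in $s$, this is a clock. It is blind to the weights and vanishes below $p_c(G)$. If $s<\Theta(p-)$ then $\Lambda^s<p$, and if $s>\Theta(p)$ then $\Lambda^s>p$. So \eqref{eq:levels} gives, almost surely, for all $v\in V(G)$ and $p\in(0,1)$,
\begin{equation}\label{eq:sizes}
\Theta(p-)\ind_{\{\lambda(v)<p\}}\leq\liminf_{n}\frac{|\comp^n_v(p)|}{n}\leq\limsup_{n}\frac{|\comp^n_v(p)|}{n}\leq\Theta(p)\ind_{\{\lambda(v)\leq p\}}.
\end{equation}

\begin{lemma}[Strict monotonicity]\label{lem:strict}
Almost surely, $\Theta$ is strictly increasing on $\{p:\Theta(p)>0\}$.
\end{lemma}

\begin{proof}
Otherwise there are rationals $p<q<1$ and $\delta>0$ such that $\Theta(p-)=\Theta(q)>\delta$ with positive probability. On this event $p_c(G)<p$. By blindness, with some probability $c>0$ the event of Lemma~\ref{lem:positive}(a) with $R=0$ occurs as well. Fix $\varepsilon>0$. By \eqref{eq:sizes} applied to $u$, for all large $n$ the root then lies in $C'\setminus C$, for a $p$-cluster $C$ and a $q$-cluster $C'\supseteq C$ with $|C|\geq\delta n$ and $|C'\setminus C|\leq\varepsilon n$. There are at most $1/\delta$ choices of $C$, so at most $\varepsilon n/\delta$ vertices have this property. Thus $c\leq\varepsilon/\delta$ for every $\varepsilon$, a contradiction.
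\end{proof}

Set $\tau(v)=0$ for $v\in\prim_\infty$, and $\tau(v)=\Theta(\ell(v))$ for $v\in\rF\setminus\prim_\infty$.

\begin{proposition}[Addition times and marginals]\label{prop:times}
Almost surely, $\tau_n(v)/n\to\tau(v)<1$ for all $v\in\rF$, and $\rF_+(\Theta^{-1}(t))$ is spanned by $\{v:\tau(v)\leq t\}$ for all $t\in[0,1]$. For every linearly growing sequence and every $t\in(0,1]$,
\[
\prim_{k_n(t)}(\rG_n)\longrightarrow\rF_+\big(\Theta^{-1}(t)\big)\qquad\text{almost surely.}
\]
The same holds for $t=0$ if almost surely $\Theta>0$ on $(p_c(G),1]$.
\end{proposition}

\begin{proof}
By blindness, $\Theta$ is almost surely continuous at every edge weight of $\rG$. For $p_*<p<\ell(v)<q<1$, Lemma~\ref{lem:steps} and \eqref{eq:sizes} place all limit points of $\tau_n(v)/n$ in $[\Theta(p-),\Theta(q)]$. Letting $p,q\to\ell(v)$ gives $\tau_n(v)/n\to\tau(v)$. For $v\in\prim_\infty$, the step $\tau_n(v)$ is eventually constant. The description of $\rF_+(\Theta^{-1}(t))$ holds because $\ell(v)\leq\Theta^{-1}(t)$ is equivalent to $\Theta(\ell(v)-)\leq t$.

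For fixed $t\in(0,1]$, the equation $\Theta(p)=t$ has at most one solution by Lemma~\ref{lem:strict}. By blindness, almost surely no $\tau(v)$ equals $t$. In particular, $\tau(v)<1$. It follows that, for each $v$ and large $n$, $\tau_n(v)\leq k_n(t)$ if and only if $\tau(v)\leq t$. This equivalence also holds for $t=0$ under the extra hypothesis, because $k_n(0)\to\infty$ and, by Lemma~\ref{lem:late}, $\tau(v)>0$ for all $v\notin\prim_\infty$.
\end{proof}

\subsection{Process convergence}

Vertices with a common bottleneck enter the limit simultaneously, but they enter $\prim_k(\rG_n)$ one at a time. We show that a coarse sequence does not separate them.

\begin{lemma}[Coarse sequences]\label{lem:coarse}
Let $S_n$ be a deterministic set of $o(n)$ integers, and fix $r$. With probability tending to $1$, no bottleneck $e$ in $B_r(o)$ with $\Theta(w(e))>0$ is such that $S_n$ meets $[\,|Y_n(e)|,|Y_n(e)|+b(e)\,]$.
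\end{lemma}

\begin{proof}
Fix $\delta>0$ and $b\in\mathbb{N}$. Consider the vertex sets of the clusters of $\rG_n$ at all levels. Any two of them are nested or disjoint, so at most $1/\delta$ of them have any given size of at least $\delta n$. Hence at most $(b+1)|S_n|/\delta=o(n)$ of these sets $Y$ satisfy $|Y|\geq\delta n$ and $S_n\cap[\,|Y|,|Y|+b\,]\neq\varnothing$. Let $W$ consist of the endpoints of the lightest edge leaving each such set. Then $W$ does not depend on the root and $|W|=o(n)$. By \eqref{eq:ball}, $W$ avoids $B_r(o_n)$ with probability tending to $1$.

For large $n$, a bottleneck $e$ is the lightest edge leaving $Y_n(e)$, and $|Y_n(e)|/n\to\Theta(w(e))$. This proves the claim for the bottlenecks with $\Theta(w(e))>\delta$ and $b(e)\leq b$. Since $B_r(o)$ is finite, we conclude by letting $\delta\to0$ and $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
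The properties of $\Theta$ and the finite-dimensional convergence were proved in Section~\ref{sec:clock}. Let $(k_n)$ be coarse, fix $r$ and an admissible $a$, and consider the finitely many vertices $v$ in the $r$-ball of $\rF$. For large $n$, this ball coincides with the $r$-ball of the MST, and the entry time $t_n(v)=\min\{t:k_n(t)\geq\tau_n(v)\}$ is well defined. It converges to $\tau(v)$. By the proof of Proposition~\ref{prop:times}, the vertices with $\tau(v)\leq a$ are eventually present in both processes throughout $[a,1]$.

The other vertices have $\tau(v)\in(a,1)$. If two of them have the same value of $\tau$, then they have the same bottleneck by Lemma~\ref{lem:strict}. By \eqref{eq:burst} and Lemma~\ref{lem:coarse}, applied to the range of $k_n$, they also have the same value of $t_n$ with probability tending to $1$. On an event of probability tending to $1$, we can therefore interpolate linearly to get an increasing homeomorphism $\phi_n$ of $[a,1]$ with $\phi_n(\tau(v))=t_n(v)$ for all these $v$. It tends uniformly to the identity.

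For every $t\in[a,1]$, the $r$-balls of $\prim_{k_n(\phi_n(t))}(\rG_n)$ and $\rF_+(\Theta^{-1}(t))$ then coincide as graphs, and their weights differ by $o(1)$ uniformly in $t$. As $r$ is arbitrary, the $J_1$ distance between the two processes tends to $0$ in probability.
\end{proof}

\subsection{When the clock is the percolation function}

In this subsection, $G_n$ converges locally in probability. Let $Z_{n,K}(p)$ be the proportion of vertices in $p$-clusters of size at least $K$. Lemma~\ref{lem:average} with $f_n=1$ gives
\begin{equation}\label{eq:Z}
Z_{n,K}(p)\probc\prob\big(|\comp_o(p)|\geq K\big),
\end{equation}
and the right-hand side decreases to $\theta(p)$ as $K\to\infty$. In particular, $|\comp^n_{(1)}(p)|/n\leq\theta(p)+\op(1)$.

\begin{lemma}[The clock and the giant]\label{lem:giant}
Along any subsequence as in Section~\ref{sec:clock}, and for $p\in(0,1)$:
\begin{itemize}
\item[(a)] $\Theta\leq\theta$ almost surely;
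\item[(b)] if \eqref{eq:giant} holds at $p$, then $\Theta(p)=\theta(p)$ almost surely on $\{p_c(G)<p\}$;
\item[(c)] if $\theta$ is continuous at $p$ and $\Theta(p-)=\theta(p)$ almost surely on $\{p_c(G)<p\}$, then \eqref{eq:giant} holds at $p$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\Theta(p-)>0$, then some $v$ has $\lambda(v)<p$. So \eqref{eq:sizes} and the bound on the largest cluster give $\Theta(p-)\leq\theta(p)$ almost surely, for each rational $p$. Part (a) follows by right-continuity.

For (b), let $\vartheta=\prob(\lambda(o)\leq p\mid G,o)$, so that $\expec\vartheta=\theta(p)$. By \eqref{eq:giant}, \eqref{eq:sizes}, the reverse Fatou lemma and blindness,
\[
\theta(p)^2=\lim_n\expec\bigg[\frac{|\comp^n_{(1)}(p)|^2}{n^2}\bigg]\leq\limsup_n\expec\bigg[\frac{|\comp^n_{o_n}(p)|}{n}\bigg]\leq\expec[\Theta(p)\vartheta].
\]
Thus $\expec[(\theta(p)-\Theta(p))\vartheta]\leq0$. We conclude by (a), since $\vartheta>0$ when $p_c(G)<p$.

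For (c), we may assume that $\theta(p)>0$. Let $0<\varepsilon<\theta(p)$, and let $Z_n$ be the proportion of vertices in $p$-clusters of size at least $(\theta(p)-\varepsilon)n$. By \eqref{eq:sizes}, $\liminf_n\expec Z_n\geq\prob(\lambda(o)<p)=\theta(p)$. By \eqref{eq:Z}, $Z_n\leq\theta(p)+\op(1)$. Hence $Z_n\to\theta(p)$ in probability, and so $Z_n>0$ with probability tending to $1$. This is the missing lower bound in \eqref{eq:giant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are immediate. For the other two, it suffices to argue along an arbitrary subsequence as in Section~\ref{sec:clock}.

Assume (i). By Lemma~\ref{lem:giant}(b) on a countable dense set and right-continuity, almost surely $\Theta=\theta$ on $(p_c(G),1]$. Every $\ell(v)$ exceeds $p_c(G)$, so $\Theta(\ell(v)-)=\theta(\ell(v)-)$, and hence $\rF_+(\Theta^{-1}(t))=\rF_+(\theta^{-1}(t))$ for all $t$. Moreover, every rational $p$ with $\theta(p)=0$ satisfies $p\leq p_c(G)$ almost surely, so $\Theta>0$ on $(p_c(G),1]$. Theorem~\ref{thm:general}(b) with $a=0$ now gives (iii).

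Assume (iv), and let $t$ belong to the dense set. By Proposition~\ref{prop:times}, $\rF_+(\Theta^{-1}(t))$ and $\rF_+(\theta^{-1}(t))$ have the same law. By Lemma~\ref{lem:giant}(a), the first contains the second. Comparing the sizes of their balls shows that they are almost surely equal.

Suppose now that, for some rationals $p<q<1$, the event $\{p_c(G)<p,\ \Theta(q)<\theta(p)\}$ has positive probability. Then so does $\{p_c(G)<p,\ \Theta(q)<t<\theta(p)\}$ for some $t$ in the dense set. On this event, $\theta^{-1}(t)\leq p<q\leq\Theta^{-1}(t)$, which forces $\rF_+(p)=\rF_+(q)$. As $\Theta$ is blind to the weights, this contradicts Lemma~\ref{lem:positive}(b). Hence, almost surely, $\Theta(q)\geq\theta(p)$ for all rationals $p,q$ with $p_c(G)<p<q<1$. Let $p$ and $q$ increase to a continuity point of $\theta$. Parts (a) and (c) of Lemma~\ref{lem:giant} then give (ii).
\end{proof}

\section{Clocks for ergodic limits}\label{sec:ergodic}

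In this section we prove Theorem~\ref{thm:ergodic}. By ergodicity, $p_c(G)=p_c$ almost surely. If $p_c=1$, then $\Theta$, $\theta$ and $M$ all vanish on $[0,1)$ and there is nothing to prove, so we assume that $p_c<1$. In the coupling of Section~\ref{sec:clock}, for $p>p_c$ we let $v_p$ be a vertex of $G$ with $\lambda(v_p)<p$. Clocks carry the topology of weak convergence, for which they form a compact space.

\subsection{Extracting a coalescent}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}(a)]
{\em Step 1: scales.} We choose $R_n,K_n\to\infty$ and $\delta_n\to0$ such that, for all rationals $p,q$ with $p_c<p<q<1$:
\begin{itemize}
\item[(S1)] with high probability, $v_p\in B_{R_n}(o_n)$ and $|\comp^n_{v_p}(p)|\geq K_n$;
\item[(S2)] $\prob(|\comp^n_{o_n}(p)|\geq K_n)\to\theta(p)$;
\item[(S3)] $\max\{|B_{R_n}(A)|/n:|A|\leq\delta_nn\}$ tends to $0$ in expectation;
\item[(S4)] with high probability, any $u,v\in B_{2R_n}(o_n)$ with $|\comp^n_u(p)|\geq\delta_nn$ and $|\comp^n_v(p)|\geq K_n$ lie in the same $q$-cluster.
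\end{itemize}
To do so, first fix $R$. For every $D$, we have $|B_R(A)|\leq D|A|+|\{x:|B_{2R}(x)|>D\}|$. So some $\delta\leq1/R$ makes the limit superior in (S3) at most $1/R$. By Corollary~\ref{cor:nearby}(b), some $K\geq R$ then makes the limit superior of the failure probability in (S4) at most $1/R$, for the first $R$ pairs $(p,q)$ in an enumeration. With these choices, each of the countably many errors in (S1)--(S4) vanishes as $n\to\infty$ and then $R\to\infty$. It remains to let $R=R_n$ grow slowly enough.

Let $\chi(x)=\ind_{\{|\comp^n_x(p)|\geq K_n\}}$. By (S2), replacing $K_n$ by a large constant changes $\chi$ only on a set of small expected density. The ergodic case of Lemma~\ref{lem:average} therefore gives
\begin{equation}\label{eq:equi}
\langle f_n\chi\rangle=\theta(p)\langle f_n\rangle+\op(1)
\end{equation}
for any random $1/R_n$-Lipschitz functions $f_n\colon V(G_n)\to[0,1]$.
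\smallskip

{\em Step 2: a finite coalescent.} For $x\in V(G_n)$, let $\xi(x)$ minimise $\lambda_n(\cdot,K_n)$ over $B_{R_n}(x)$, with ties broken independently of the root. Let $\rho_n(x,y)$ be the least $p\geq p_c$ at which $\xi(x)$ and $\xi(y)$ lie in the same $p$-cluster, or $1$ if there is none. Then $\rho_n$ is symmetric and $\rho_n(x,z)\leq\max\{\rho_n(x,y),\rho_n(y,z)\}$. Put $M_n(p)=|\{y:\rho_n(o_n,y)\leq p\}|/n$. We claim that, for rationals $p,q$ with $p_c<p<q<1$,
\begin{equation}\label{eq:mass}
\theta(p)M_n(p)\leq\Theta(q)+\op(1)\qquad\text{and}\qquad\Theta(p-)\leq\theta(p)M_n(q)+\op(1).
\end{equation}
Call $x$ {\em regular} if $\chi(\xi(x))=1$ and the property in (S4) holds with $x$ in place of $o_n$. By (S1) and (S4), the root is regular with high probability. Hence all but $\op(n)$ vertices are regular.

For the first inequality, let $C=\comp^n_{\xi(o_n)}(p)$. Every vertex counted by $M_n(p)$ lies in $B_{R_n}(C)$, so (S3) settles the case $|C|<\delta_nn$. Otherwise, take a $1/R_n$-Lipschitz function $f_n$ that equals $1$ on $B_{R_n}(C)$ and $0$ outside $B_{2R_n}(C)$. The $q$-cluster containing $C$ contains every regular $y$ with $f_n(y)\chi(y)>0$. With high probability it also contains $v_p$. By \eqref{eq:equi} and \eqref{eq:sizes},
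\[
\theta(p)M_n(p)\leq\langle f_n\chi\rangle+\op(1)\leq|\comp^n_{v_p}(q)|/n+\op(1)\leq\Theta(q)+\op(1).
\]

For the second inequality, let $C=\comp^n_{v_p}(p)$, so that $\Theta(p-)\leq|C|/n+\op(1)$. We may again assume that $|C|\geq\delta_nn$. For every regular $y\in B_{R_n}(C)$, the vertex $\xi(y)$ lies in the $q$-cluster containing $C$. With high probability the root is one such $y$, so $M_n(q)\geq|B_{R_n}(C)|/n-\op(1)$. Take a $1/R_n$-Lipschitz function $f_n$ that equals $1$ on $C$ and $0$ outside $B_{R_n}(C)$. By (S1) and \eqref{eq:equi}, with high probability,
\[
|C|/n\leq\langle f_n\chi\rangle=\theta(p)\langle f_n\rangle+\op(1)\leq\theta(p)M_n(q)+\op(1).
\]

{\em Step 3: the limit.} Let $y_1=o_n$, and let $y_2,y_3,\ldots$ be further independent uniform vertices. By compactness, along a further subsequence $(\Theta,M_n,(\rho_n(y_i,y_j))_{i,j})$ converges in distribution to some $(\Theta,M,\rho)$. The array $\rho$ is an exchangeable coalescent on $[p_c,1]$. Given $M_n$, the variables $(\rho_n(y_1,y_j))_{j\geq2}$ are independent with distribution function $M_n$. This property passes to the limit, so $M$ is the tagged mass of $\rho$.

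By \eqref{eq:mass} and the portmanteau theorem, almost surely $\theta(p)M(p-)\leq\Theta(q)$ and $\Theta(p-)\leq\theta(p)M(q)$ for all $p,q$ as above. Letting $p$ and $q$ decrease to a common limit gives $\Theta=M\theta$ on $[p_c,1)$. The identity is trivial elsewhere. Finally, $M$ is a function of $\Theta$, which is independent of $\rG$ by Proposition~\ref{prop:coupling}.
\end{proof}

As a consequence, it is enough to check \eqref{eq:giant} along one sequence of levels decreasing strictly to $p_c$:

\begin{corollary}[Locality of the giant is monotone]
Let $(G,o)$ be ergodic. If \eqref{eq:giant} holds at some $p_0\in(p_c,1)$, then it holds at every continuity point of $\theta$ in $(p_0,1)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:average} with $f_n=1$, the graphs converge locally in probability. Along any subsequence as in Section~\ref{sec:clock}, Lemma~\ref{lem:giant}(b) gives $M(p_0)=1$. Hence $\Theta=\theta$ on $[p_0,1]$, and Lemma~\ref{lem:giant}(c) applies.
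\end{proof}

\subsection{Realising a coalescent}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}(b)]
Let $(H_N)$ be the given sequence, and let $\rho$ be a coalescent with tagged mass $M$. Let $\mathcal{D}$ be a countable dense subset of $(p_c,1)$ consisting of continuity points of $\theta$ that are not atoms of $\rho_{12}$. By Theorem~\ref{thm:sharp}, $(H_N)$ satisfies \eqref{eq:giant} at each $p\in\mathcal{D}$. Together with \eqref{eq:Z}, this gives, in $H_N$,
\begin{equation}\label{eq:nongiant}
\lim_{K\to\infty}\limsup_{N\to\infty}\prob\big(|\comp^N_{o_N}(p)|\geq K,\ o_N\notin\comp^N_{(1)}(p)\big)=0.
\end{equation}

Fix $m$ and put $L=\lfloor\log\log N\rfloor+2$. Take $m$ independent copies of $H_N$, independent of $\rho$. For $i<j\leq m$, join copies $i$ and $j$ by $\lceil\max\{\rho_{ij},1/L\}^{-L}\rceil$ new paths of length $L$, whose endpoints are chosen independently and uniformly in the two copies. This uses at most $m^2L^{L+1}=N^{o(1)}$ new vertices. Attach one more pendant path so that the resulting graph $G_n$ has exactly $n=m(N+\lfloor\sqrt N\rfloor)$ vertices.

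Fix $p\in\mathcal{D}$ and condition on $\rho$. Call a path {\em open} if its weights are at most $p$, and call the largest $p$-cluster of a copy its {\em giant}. If $p<\rho_{ij}$, then the expected number of open new paths between copies $i$ and $j$ is at most $2(p/\rho_{ij})^L\to0$. If $p>\rho_{ij}$, then this number tends to infinity in probability. Given the weighted copies, each path independently has both endpoints in the giants with probability $\theta(p)^2+\op(1)$. So, with high probability, the giants merge exactly according to the equivalence relation $\{\rho_{ij}\leq p\}$.

Besides giants, a merged cluster contains only new vertices, non-giant clusters of size at least $K$, and clusters of size less than $K$ that contain an endpoint. By \eqref{eq:nongiant}, these contribute $\op(n)$ vertices. The root lies in some copy $i$ with high probability. Put $M^{(m)}(p)=|\{j\leq m:\rho_{ij}\leq p\}|/m$. We have shown that the $p$-cluster of $G_n$ containing the giant of copy $i$ has size
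\begin{equation}\label{eq:real}
n\big(\theta(p)M^{(m)}(p)+\op(1)\big).
\end{equation}
By a diagonal argument, this remains true for all $p\in\mathcal{D}$ if $m=m(N)$ increases to infinity slowly enough. We may also assume that there are $o(n)$ new vertices and endpoints. By exchangeability, $M^{(m)}\to M$ in distribution.

By \eqref{eq:ball}, applied to the disjoint union of the copies, any fixed ball around the root avoids the new paths with high probability. So $G_n$ converges locally to $(G,o)$. Consider any subsequence as in Section~\ref{sec:clock}. By \eqref{eq:nongiant} and \eqref{eq:ball}, the vertex $v_p$ lies in the giant of the copy of the root with high probability. Then \eqref{eq:sizes} and \eqref{eq:real} give
\[
\Theta(p-)-\op(1)\leq\theta(p)M^{(m)}(p)\leq\Theta(p)+\op(1)\qquad\text{for all }p\in\mathcal{D}.
\]
Thus $\theta M^{(m)}\to\Theta$ in probability, so $\Theta$ is distributed as $M\theta$. It is independent of $\rG$ by Proposition~\ref{prop:coupling}. The law of $(\rG,\Theta)$ does not depend on the subsequence, so \eqref{eq:follow} holds along the full sequence.
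\end{proof}

\section{Examples and counter-examples}\label{sec:examples}

We close with some illustrations, which are not used in the proofs above.

\subsection{Example graph sequences}\mbox{}
\smallskip

\paragraph{\bf Large-set expanders}
Suppose that $G_n$ converges locally in probability, and that there are $\alpha,\bar d>0$ with the following property. For every $\varepsilon>0$, with high probability the average degree is at most $\bar d$, and at least $\alpha|A|$ edges leave each set $A$ with $\varepsilon n\leq|A|\leq n/2$. Then \eqref{eq:giant} holds for all $p\neq p_c$ by \cite[Theorem~1.1]{ABoS}. By Theorem~\ref{thm:sharp}, Prim's algorithm follows $\theta$. In contrast with (A3), nothing has to be known at $p_c$.
\medskip

\paragraph{\bf Union graphs}
As in \cite[Section~4.2]{CGH}, take two independent graphs on $n/2$ vertices. Assume that each satisfies Theorem~\ref{thm:sharp}(i) and has an ergodic limit, with percolation functions $\theta^1$ and $\theta^2$. Join them by $j$ edges with independent uniform endpoints.

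For fixed $j$, the neighbourhoods of the endpoints and of the root are asymptotically independent. By \eqref{eq:nongiant}, at a common continuity point $p$, each endpoint lies either in the giant of its half or in a cluster of tight size. Up to a vanishing probability, the giants therefore merge exactly when one of the $j$ edges has weight at most $p$ and has an endpoint in each giant. By \eqref{eq:sizes}, when the root lies in half $i$,
\[
\Theta(p)=\begin{cases}\theta^i(p)/2&\text{if }p<\rho,\\(\theta^1(p)+\theta^2(p))/2&\text{if }p\geq\rho,\end{cases}
\qquad\text{where}\quad\prob(\rho>p)=\big(1-p\,\theta^1(p)\theta^2(p)\big)^j
\]
and $\rho$ is independent of $\rG$. This describes the connected union graphs left aside in \cite{CGH}, for uniformly placed edges. If instead $j\to\infty$ with $j=o(n)$, then Theorem~\ref{thm:sharp}(i) holds, although (A1) fails when the two critical values differ.
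\medskip

\paragraph{\bf Thin tori}
Let $G_n$ be the torus with sides $L$ and $n/L$, where $L\to\infty$ and $L=o(\log n)$. Its local limit is $\mathbb{Z}^2$. For $p<1$, each of the $n/L$ cross-sections of $L$ parallel edges has all its weights above $p$ with probability $(1-p)^L=n^{-o(1)}$. So all $p$-clusters have size $\op(n)$, and $M=0$ on $[0,1)$. At every time $t>0$, the local limit is already the whole of $\rF$.

\subsection{A discussion of the hypotheses}\label{sec:counter}\mbox{}
\smallskip

\paragraph{\bf Neither (A1) nor (A2) follows from (A3)}
Attach a path on $n/2$ vertices to a random cubic graph on $n/2$ vertices. The limit is $\mathbb{Z}$ or the $3$-regular tree, with equal probabilities, and \eqref{eq:giant} holds for every $p$. However, (A1) fails for $p\in(1/2,1)$, and $\theta$ jumps from $1/2$ to $1$ at $p=1$. So Theorem~\ref{thm:sharp} applies to sequences that violate both hypotheses.
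\medskip

\paragraph{\bf Coarseness cannot be omitted}
Let $G_n$ be a random cubic graph, and let $k_n(t)=\max\{\lfloor tn\rfloor,k_n(0)\}$. With positive probability, $\lambda(o)<0.6$ and there is a path $o,z,z'$ such that $w(\{o,z\})\in(0.7,0.8)$, $w(\{z,z'\})<0.7$, and all other edges at $z$ and $z'$ are heavier than $0.8$. On this event, for large $n$, the vertices $z$ and $z'$ are added at consecutive steps close to $\theta(w(\{o,z\}))n$. The size of the ball of radius $2$ then increases at two times that are $1/n$ apart, which rules out tightness in the $J_1$ topology.

\appendix
\section{List of symbols and notation}\label{app:notation}

\begin{center}
\begin{tabular}{ll}
$\prim_k$, $\prim_\infty$ & Prim's tree after $k$ steps; invasion percolation cluster\\
$\rF$, $\rF_+(p)$ & Tree of the root in the forest; expanded invasion percolation cluster\\
$\comp_v(p)$, $\comp^n_v(p)$ & The $p$-cluster of $v$ in $\rG$ and in $\rG_n$\\
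$\lambda_n(v,m)$, $\lambda(v)$ & Level at which the cluster of $v$ reaches size $m$, or becomes infinite\\
$\ell(v)$ & Level at which $v$ enters $\rF_+$\\
$p_*$ & Limit superior of the invaded weights\\
$\tau_n(v)$, $\tau(v)$ & Step at which $v$ is added; limit of $\tau_n(v)/n$\\
$\theta$, $\Theta$, $M$ & Percolation function; clock; tagged mass\\
$\langle f\rangle$ & Average of $f$ over $V(G_n)$\\
$\op(1)$ & A term that tends to $0$ in probability
\end{tabular}
\end{center}

\end{document}
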